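\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bM}{\mathbf{M}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
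\DeclareMathOperator{\dv}{div}

\title[A canonical singularity that is not a log canonical center]{Valuation ideals and a canonical singularity that is not a log canonical center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By Fedder's criterion, an F-pure subvariety of a smooth variety is locally a center of F-purity of an F-pure pair. Grifo, Ma and Schwede asked whether the analogous statements for log canonical centers hold in characteristic zero. We answer both of their questions negatively: there is a Gorenstein canonical fourfold in $\Aff^7$ that is not a log canonical center of any pair that is log canonical at its singular point. The proof applies the colon ideal method of Grifo and Huneke to valuation ideals.
\end{abstract}

\maketitle

\section{Introduction}

Log canonical centers are the usual vehicle for induction on dimension in birational geometry, and much is known about their singularities. The minimal centers of a log canonical pair on a smooth variety are of log terminal type, by Kawamata's subadjunction \cite{Kawamata}, and all log canonical centers are Du Bois \cite{KK}. In characteristic $p$ the corresponding results have converses. If $R$ is an F-finite regular local ring and $R/I$ is F-pure, then Fedder's criterion \cite{Fedder} gives a Frobenius splitting of $R$ compatible with $I$. In the language of F-adjunction \cite{Schwede}, $V(I)$ is a union of centers of F-purity of an F-pure pair. By Glassbrenner's criterion \cite{Glassbrenner}, it is the minimal center of such a pair when $R/I$ is strongly F-regular.

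Grifo and Huneke \cite{GH} used these two criteria to prove containments of symbolic powers. Grifo, Ma and Schwede then extended the criteria to ideals of finite projective dimension in Gorenstein rings, and asked for a version in characteristic zero:

\begin{question}[Grifo--Ma--Schwede, Remark 3.6 in \cite{GMS}]\label{question}
Let $R$ be a normal Gorenstein domain of finite type over $\CC$, and let $Q$ be an ideal of finite projective dimension.
\begin{enumerate}
\item If $R/Q$ is semi-log canonical, is there a $\QQ$-divisor $\Delta$ such that $(R,\Delta)$ is log canonical and $V(Q)$ is a log canonical center?
\item If $R/Q$ is log terminal, is there a $\QQ$-divisor $\Delta$ such that $(R,\Delta)$ is log canonical and $V(Q)$ is a minimal log canonical center?
\end{enumerate}
\end{question}

As usual, the boundary $\Delta$ of a pair is effective. For a normal local complete intersection of codimension $h$ in a smooth variety, the answer is yes, by the inversion of adjunction of Ein and Musta\c{t}\u{a} \cite{EM}: one takes a general divisor representing $Q^h$. The characteristic $p$ analogues of both statements are true in general \cite[Theorem 3.3]{GMS}. We are not aware of earlier counterexamples in characteristic zero.

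Our main result is that both parts of Question \ref{question} have a negative answer, already for a polynomial ring.

\begin{theorem}[Lemma \ref{singularity} and Theorem \ref{main}]
Let $M_1,\ldots,M_7$ be general skew-symmetric $5\times 5$ complex matrices, and let $Z\subseteq \Aff^7$ be defined by the $4\times 4$ Pfaffians of
$$x_1^2M_1+x_2^3M_2+x_3^5M_3+x_4M_4+x_5M_5+x_6M_6+x_7M_7.$$
Then $Z$ is a factorial Gorenstein fourfold with an isolated canonical singularity at the origin. There is no effective $\QQ$-divisor $\Delta$ such that $(\Aff^7,\Delta)$ is log canonical near the origin and has $Z$ as a log canonical center.
\end{theorem}

The obstruction comes from the method of \cite{GH}. To prove $f\in J$, one shows that an element lying outside $\mm^{[q]}$ belongs to $(J:f)^{[q]}$. Some of the factors of $f^q$ are used to apply the hypothesis on $f$, and the pigeonhole principle does the rest. We run this argument with the ideals $\fa_k=\{v\geqslant k\}$ of a log canonical place $v$ in the role of the symbolic powers. It gives our second result, which holds in any codimension.

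\begin{theorem}[Theorem \ref{flat}]
Let $X$ be a smooth complex variety, and let $v$ be a log canonical place of $(X,\Delta)$ with center $Z$. Let $z$ be a smooth point of $Z$, and let $t_1,\ldots,t_d\in\OO_{X,z}$ restrict to local coordinates on $Z$. Suppose that $(X,\Delta+\sum\beta_i\dv(t_i))$ is log canonical at $z$, where $0\leqslant\beta_i\leqslant 1$ are rational and $\sum(1-\beta_i)<\frac12$. Then each $\fa_k/\fa_{k+1}$ is free over $\OO_{Z,z}$, and the fiber of $\bigoplus_k\fa_k/\fa_{k+1}$ at $z$ is reduced.
\end{theorem}

Flatness of this kind, for $\beta_i=1$, is familiar from the theory of locally stable families \cite[Chapter 4]{Kollar}. What we need is the explicit margin $\frac12$, which is sharp. If our fourfold were a log canonical center, the theorem would apply at all nearby points other than the origin. It would produce a family of points, lines or reduced conics in the projectivized normal bundle, and we show that no such family exists.

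\section{Preliminaries}

Let $R$ be a regular ring of characteristic $p>0$, and let $q=p^e$. We write $J^{[q]}$ for the ideal generated by the $q$-th powers of the elements of $J$. Since Frobenius is flat, $(J:f)^{[q]}=(J^{[q]}:f^q)$.

Let $X$ be a smooth variety over a perfect field. A \emph{divisorial valuation} is a valuation $v=\ord_F$, where $F$ is a prime divisor on a smooth variety $\widetilde X$ with a birational morphism to $X$. Its \emph{center} is the closure of the image of $F$. Its \emph{log discrepancy} is $A_X(v)=1+\ord_F(K_{\widetilde X/X})$. In characteristic zero we use the same notation on normal Gorenstein varieties.

For an effective $\QQ$-divisor $\Delta$, put $A_{X,\Delta}(v)=A_X(v)-v(\Delta)$. The pair is \emph{log canonical} (respectively \emph{klt}) if $A_{X,\Delta}(v)\geqslant 0$ (respectively $>0$) for all $v$. A \emph{log canonical place} is a $v$ with $A_{X,\Delta}(v)=0$, and its center is a \emph{log canonical center} if the pair is log canonical at its generic point. Since $X$ is smooth, if $(X,\Delta)$ is log canonical then $(X,(1-\eta)\Delta)$ is klt for $0<\eta\leqslant1$. See \cite{KM} for these notions.

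We will use the following criterion of Fedder type. It combines the comparison of multiplier ideals and test ideals \cite{HY,Takagi} with the description of test ideals in \cite{BMS}.

\begin{theorem}[Hara--Yoshida, Takagi]\label{reduction}
Let $X$ be a smooth complex variety, and let $z$ be a closed point with maximal ideal $\mm$. Suppose that $(X,\sum c_i\dv(g_i))$ is klt at $z$, with $c_i\in\QQ_{\geqslant0}$. Choose a model of these data over a finitely generated $\mathbb Z$-subalgebra of $\CC$. Then on all closed fibers over a dense open subset of its spectrum,
$$\prod_i g_i^{\lceil c_iq\rceil}\notin\mm^{[q]}\quad\text{for all } q\gg0.$$
\end{theorem}

We also need three results from birational geometry, all over $\CC$.

\begin{theorem}[Connectedness, Theorem 5.48 in \cite{KM}]\label{connected}
Let $\pi:\widetilde X\to X$ be a log resolution of a pair $(X,\Theta)$, with $X$ smooth and $\Theta$ effective. The union of the prime divisors on $\widetilde X$ with log discrepancy at most $0$ meets each fiber of $\pi$ in a connected set.
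\end{theorem}

\begin{theorem}[Inversion of adjunction, \cite{Kawakita}]\label{inversion}
Let $H$ be a smooth divisor on a smooth variety $X$, and let $\Theta$ be an effective $\QQ$-divisor not containing $H$. Then $(X,H+\Theta)$ is log canonical at a point of $H$ if and only if $(H,\Theta|_H)$ is.
\end{theorem}

\begin{theorem}[Adjunction in any codimension, Theorem 1.1 in \cite{FH}; see also \cite{Hacon}]\label{adjunction}
Let $X$ be smooth, let $\Delta$ be an effective $\QQ$-divisor, and let $Z$ be a normal log canonical center of $(X,\Delta)$. There are $\QQ$-b-divisors $\bB$ and $\bM$ on $Z$ with the following properties.
\begin{enumerate}
\item For every proper birational model $Z'\to Z$, the divisor $K_{Z'}+\bB_{Z'}+\bM_{Z'}$ is the pullback of $(K_X+\Delta)|_Z$.
\item $\bB_Z$ is effective, and $\bM$ descends to a resolution on which it is nef over $Z$.
\item $(X,\Delta)$ is log canonical at $z\in Z$ if and only if $\bB$ has coefficient at most $1$ along every divisor whose center contains $z$.
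\end{enumerate}
\end{theorem}

\begin{remark}\label{adding}
The coefficient of $\bB$ along a divisor $P$ is $1-\alpha_P$. Here $\alpha_P$ is the infimum, over the log canonical places with center $Z$, of the log canonical threshold of the pullback of $P$ over its generic point. If $T$ is an effective $\QQ$-divisor on $X$ not containing $Z$, then $\Delta$ and $\Delta+T$ have the same such places. So replacing $\Delta$ by $\Delta+T$ adds the pullback of $T|_Z$ to $\bB$.
\end{remark}

For a divisorial valuation $v$ and a point $z$ of its center, let $R=\OO_{X,z}$ and put
$$\fa_k=\{f\in R: v(f)\geqslant k\},\qquad \gr_vR=\bigoplus_{k\geqslant0}\fa_k/\fa_{k+1}.$$
If $v$ is the order of vanishing along a prime $I$ of height $h$, then $\fa_k=I^{(k)}$ and $A_X(v)=h$. In that case the next lemma is \cite[Lemma 2.6]{GH}. The general case is a standard property of the Cartier operator.

\begin{lemma}\label{pigeonhole}
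Let $X$ be smooth over a perfect field of characteristic $p>0$, and let $a=A_X(v)$. For all $k\geqslant0$ and $q=p^e$,
$$\fa_{(k+a)q}\subseteq\fa_{(k+a)q-a+1}\subseteq\fa_{k+1}^{[q]}.$$
\end{lemma}

\begin{proof}
The first containment holds because $a\geqslant1$. Let $\omega$ generate the module of top forms of $R$, and let $C^e$ be the iterated Cartier operator on rational top forms \cite[Section 1.3]{BK}. The map $\phi$ defined by $C^e(f\omega)=\phi(f)\omega$ generates $\Hom_R(F^e_*R,R)$ as an $F^e_*R$-module. As $F^e_*R$ is free, an ideal $L$ lies in $J^{[q]}$ if and only if $\phi(L)\subseteq J$.

Write $v=\ord_F$, and let $y$ be a uniformizer at $F$. The form $\omega$ has order $a-1$ along $F$. If $v(f)\geqslant(k+a)q-a+1$, then $y^{-(k+a)q}f\omega$ is regular at the generic point of $F$. Hence so is its image $y^{-(k+a)}\phi(f)\omega$ under $C^e$. This says that $v(\phi(f))\geqslant k+1$.
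\end{proof}

\section{Valuation ideals in prime characteristic}

In this section $(R,\mm)$ is the local ring of a smooth variety over a perfect field of characteristic $p>0$, at a point of the center of a divisorial valuation $v$. Let $a$ be the log discrepancy of $v$, and fix $t_1,\ldots,t_d\in\mm$. For $k\geqslant0$ and $0\leqslant j\leqslant d$, put
$$J_{k,j}=\fa_{k+1}+(t_1,\ldots,t_j)\fa_k.$$
Thus $\fa_k/J_{k,j}$ is the degree $k$ part of $\gr_vR/(t_1,\ldots,t_j)$.

Fix $q=p^e$, an element $s\in R$, and integers $\sigma\geqslant0$ and $0\leqslant b_1,\ldots,b_d\leqslant q$ such that
\begin{equation}\label{margin}
v(s)\geqslant aq-\sigma\qquad\text{and}\qquad\sigma+\sum_{l=1}^d(q-b_l)<\left\lfloor\frac q2\right\rfloor.
\end{equation}
The element $u=s\,t_1^{b_1}\cdots t_d^{b_d}$ will play the part that $(I^{[q]}:I)$ plays in \cite[Lemmas 3.1 and 4.2]{GH}.

\begin{lemma}\label{colon}
Let $f\in\fa_k$, and suppose that one of the following holds:
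\begin{enumerate}[(i)]
\item $j<d$ and $t_{j+1}f\in J_{k,j}$;
\item $j=d$ and $f^2\in J_{2k,d}$.
\end{enumerate}
Then $u\in(J_{k,j}:f)^{[q]}$.
\end{lemma}

\begin{proof}
Put $r=\lfloor q/2\rfloor$, $\ft=(t_1,\ldots,t_j)$, and
$$L=\sum_{i=0}^r\fa_{kq+i}\,\ft^{r-i}.$$
In case (i), we have $(t_{j+1}f)^rf^{q-r}\in L$. By \eqref{margin}, $b_{j+1}>q-r\geqslant r$, so $t_{j+1}^{b_{j+1}}f^q\in L$. In case (ii), we have $f^q=(f^2)^rf^{q-2r}\in L$. In both cases,
$$uf^q\in s\,t_1^{b_1}\cdots t_j^{b_j}L.$$
We check that each summand on the right lies in $J_{k,j}^{[q]}$.

If $i\geqslant\sigma$, then Lemma \ref{pigeonhole} gives
$$s\,\fa_{kq+i}\subseteq\fa_{(k+a)q}\subseteq\fa_{k+1}^{[q]}.$$

If $i<\sigma$, then $r-i>\sum_l(q-b_l)$. By the pigeonhole principle,
$$t_1^{b_1}\cdots t_j^{b_j}\,\ft^{r-i}\subseteq\ft^{[q]}.$$
Moreover $s\,\fa_{kq+i}\subseteq\fa_k^{[q]}$. This is trivial for $k=0$. For $k\geqslant1$ it follows from Lemma \ref{pigeonhole}, since $\sigma<q$ gives $s\,\fa_{kq}\subseteq\fa_{(k-1+a)q}$. So this summand lies in $(\ft\,\fa_k)^{[q]}$.

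Therefore $u\in(J_{k,j}^{[q]}:f^q)=(J_{k,j}:f)^{[q]}$.
\end{proof}

\begin{theorem}\label{charp}
Suppose that \eqref{margin} holds and $u\notin\mm^{[q]}$. Then every $f$ as in Lemma \ref{colon} lies in $J_{k,j}$. Consequently $t_1,\ldots,t_d$ is a regular sequence on $\gr_vR$, and $\gr_vR/(t_1,\ldots,t_d)$ is reduced.
\end{theorem}

\begin{proof}
If $f\notin J_{k,j}$, then $(J_{k,j}:f)\subseteq\mm$, and Lemma \ref{colon} puts $u$ in $\mm^{[q]}$. This proves the first assertion. Case (i) now says that $t_{j+1}$ is a nonzerodivisor on $\gr_vR/(t_1,\ldots,t_j)$. Case (ii) says that the graded ring $\gr_vR/(t_1,\ldots,t_d)$ has no nonzero homogeneous element of square zero, so it is reduced.
\end{proof}

\section{A Pfaffian ideal defining a canonical singularity}\label{example}

From now on we work over $\CC$. Let $V=\CC^5$, and identify $\wedge^2V$ with the space of skew-symmetric matrices. The $4\times4$ Pfaffians of $M$ are, up to scalars, the coordinates of $M\wedge M$. They define the cone $C\subseteq\wedge^2V$ over the Grassmannian $\GG\subseteq\PP^9$ of planes in $V$. This cone has codimension $3$, and $\GG$ has degree $5$.

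Choose general $M_1,\ldots,M_7\in\wedge^2V$. They span a $\PP^6$, with homogeneous coordinates $\ell_1,\ldots,\ell_7$. By the theorems of Bertini and Lefschetz:
\begin{itemize}
\item $Y=\GG\cap\PP^6$ is a smooth threefold of degree $5$;
\item $\Pic Y$ is generated by $\OO_Y(1)$;
\item $\ell_1\ell_2\ell_3=0$ is a simple normal crossing divisor on $Y$.
\end{itemize}
Since $\GG$ is arithmetically Cohen--Macaulay, the homogeneous coordinate ring $R_0$ of $Y$ is the quotient of $\CC[\ell_1,\ldots,\ell_7]$ by the Pfaffians.

Let $S=\CC[x_1,\ldots,x_7]$, and put
$$M(x)=x_1^2M_1+x_2^3M_2+x_3^5M_3+x_4M_4+\cdots+x_7M_7.$$
Let $I$ be the ideal of $4\times4$ Pfaffians of $M(x)$, let $R=S/I$, and let $Z=V(I)\subseteq\Aff^7$. We give the variables the degrees
$$15,\ 10,\ 6,\ 30,\ 30,\ 30,\ 30,$$
whose sum is $151$. The entries of $M(x)$ then have degree $30$, and the Pfaffians have degree $60$.

The ring $R$ is free over $R_0$, with basis the monomials $x^\alpha=x_1^{\alpha_1}x_2^{\alpha_2}x_3^{\alpha_3}$ such that $\alpha_1<2$, $\alpha_2<3$ and $\alpha_3<5$. Their degrees are distinct modulo $30$. Hence
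\begin{equation}\label{homogeneous}
\text{every homogeneous element of $R$ is $x^\alpha\gamma_1$, with $\gamma_1\in R_0$ homogeneous.}
\end{equation}
For $0\neq\gamma\in R$, let $w(\gamma)$ be the least degree of a nonzero homogeneous component of $\gamma$.

\begin{lemma}\label{singularity}
The ring $R$ is a Gorenstein unique factorization domain of dimension $4$, with an isolated canonical singularity. The function $w$ is a divisorial valuation, and $A_Z(w)=1$.
\end{lemma}

\begin{proof}
At a nonzero point of the cone over $Y$, those of $\ell_1,\ell_2,\ell_3$ that vanish are part of a system of local coordinates, and $Z$ is obtained by extracting roots of $\ell_1,\ell_2,\ell_3$. Thus $Z$ and the sections $Z\cap\{x_i=0\}$, for $i\leqslant3$, are smooth away from the origin. Since $I$ has height $3$, the Buchsbaum--Eisenbud complex \cite{BE}
$$0\longrightarrow S(-150)\longrightarrow S(-90)^5\longrightarrow S(-60)^5\longrightarrow S$$
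resolves $R$. So $R$ and these three rings $R/x_iR$ are graded Gorenstein rings with isolated singularities, and hence are normal domains.

The canonical module of $R$ has a generator $\omega$ of degree $151-150=1$, so the $a$-invariant is $-1$. By the criterion of Flenner and Watanabe \cite{Flenner,Watanabe}, $R$ has rational singularities. Being Gorenstein, it is canonical.

The ring $R[1/x_1x_2x_3]$ has the unit $\tau=x_2x_3/x_1$ of degree $1$, so it equals $R'[\tau^{\pm1}]$, where $R'$ is its degree zero part. By \eqref{homogeneous}, $R'$ is the coordinate ring of $Y\setminus\{\ell_1\ell_2\ell_3=0\}$, which is smooth with trivial Picard group. Since $x_1,x_2,x_3$ are prime in $R$, Nagata's criterion shows that $R$ is factorial. (This is the construction of graded factorial domains in \cite{Mori}.)

Finally, $w$ is the $\tau$-adic valuation on $R'[\tau]$. Since $\omega$ has degree $1$, it equals $\omega'\wedge d\tau$ for a rational top form $\omega'$ on $Y$. It therefore has order $0$ along $\tau=0$, and $A_Z(w)=1$.
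\end{proof}

\begin{lemma}\label{multiplicity}
Let $0\neq\gamma\in R$. Then $\mult_z\gamma\leqslant\frac5{12}w(\gamma)$ for all $z\neq0$ in some Zariski neighborhood of the origin in $Z$.
\end{lemma}

\begin{proof}
We first show that a divisor $D\in|\OO_Y(e)|$ has multiplicity at most $5e/2$ at each $y\in Y$. The embedded tangent space $\PP^3$ at $y$ meets $Y$ in a proper subscheme cut out by quadrics. This subscheme contains no surface, since every surface on $Y$ has degree divisible by $5$. So a general hyperplane through the tangent space contains no component of $D$, and it cuts out a divisor on $Y$ that is singular at $y$. Its intersection with $D$ is a curve of degree $5e$ with multiplicity at least $2\mult_yD$ at $y$. This proves the bound.

Next let $\gamma=x^\alpha\gamma_1$ be homogeneous, with $\gamma_1$ of degree $e$ in the $\ell_i$. Extracting roots of order at most $5$ of local coordinates multiplies the order of a function by at most $5$. So at every $z\neq0$,
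$$\mult_z\gamma\leqslant\alpha_1+\alpha_2+\alpha_3+\frac{25}2e\leqslant\frac5{12}\left(15\alpha_1+10\alpha_2+6\alpha_3+30e\right)=\frac5{12}w(\gamma).$$

For general $\gamma$, the points of $Z\setminus\{0\}$ where the bound fails form a Zariski closed subset of $Z\setminus\{0\}$. If the origin is in its closure, then it contains a sequence $z_j\to0$. Using the torus action given by the grading, write $z_j=\rho_j\cdot z_j'$, where $z_j'$ lies on the unit sphere and the real numbers $\rho_j>0$ tend to $0$. We may assume that $z_j'\to z'\neq0$. The functions $\rho_j^{-w(\gamma)}\gamma(\rho_j\cdot x)$ converge locally uniformly to the lowest degree component $\gamma_0$ of $\gamma$. Hence $\mult_{z'}\gamma_0>\frac5{12}w(\gamma_0)$, which contradicts the homogeneous case.
\end{proof}

We now describe the normal bundle $N$ of $Z\setminus\{0\}$ in $\Aff^7$. Let $\cQ$ be the universal rank $3$ quotient of $V$ on $\GG$. We use the same letter for its pullbacks to $C\setminus\{0\}$ and $Z\setminus\{0\}$.

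A point $M\in C\setminus\{0\}$ corresponds to a plane $\Pi_M\subseteq V$. For $e\in V$, the differential at $M$ of the quadric $e\wedge M\wedge M$ vanishes exactly when $e\in\Pi_M$. So $\cQ$ is the conormal bundle of $C\setminus\{0\}$. Since $Z\setminus\{0\}$ is its scheme-theoretic preimage and is smooth of the same codimension, we get
$$N^*\cong\cQ\qquad\text{and}\qquad N\cong\wedge^2\cQ.$$
The first isomorphism takes a basis of $V$ to the five Pfaffians. The second uses that $\det\cQ=\OO(1)$ is trivial on the cone.

\begin{lemma}\label{sections}
The $R$-module of sections of $\Sym^j\cQ$ over $Z\setminus\{0\}$ is generated by $\Sym^jV$, for each $j\geqslant0$. The module of sections of $\wedge^2\cQ$ is generated by $\wedge^2V$. In particular, a nonzero homogeneous element of $S$ vanishing to order $j$ along $Z$ has degree at least $60j$.
\end{lemma}

\begin{proof}
Let $\cE$ be $\Sym^j\cQ$ or $\wedge^2\cQ$. We apply Bott's theorem \cite[Corollary 4.1.9]{Weyman} to $\cE(k)$ on $\GG$. The weights, shifted by $(4,3,2,1,0)$, are respectively
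$$(j+k+4,\,k+3,\,k+2,\,1,\,0)\qquad\text{and}\qquad(k+5,\,k+4,\,k+2,\,1,\,0).$$
For $k\geqslant0$, the only cohomology is $H^0$, which is an irreducible representation of $\mathrm{GL}(V)$. For $k<0$, either two entries coincide, or the second and third entries are negative and there are at least four inversions. So $H^0$ vanishes for $k<0$, and $H^1$, $H^2$, $H^3$ vanish for all $k$.

For $k\geqslant0$, the map $H^0(\cE)\otimes H^0(\OO(k))\to H^0(\cE(k))$ is nonzero and equivariant, hence onto. The Koszul complex of the three linear forms defining $Y$ shows that $H^0(\GG,\cE(k))\to H^0(Y,\cE(k))$ is onto for all $k$. Thus $\bigoplus_kH^0(Y,\cE(k))$ is generated over $R_0$ by $H^0(\GG,\cE)$, which is $\Sym^jV$ or $\wedge^2V$. Tensoring with the free $R_0$-module $R$ gives the first two assertions.

A homogeneous element of order exactly $j$ along $Z$ defines a nonzero homogeneous section of $\Sym^jN^*$. The module of these sections is generated by products of $j$ Pfaffians, which have degree $60j$.
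\end{proof}

The last lemma of this section is in the spirit of the generalized principal ideal theorem of Eisenbud and Evans \cite{EE}.

\begin{lemma}\label{degeneracy}
Let $U$ be the complement of the origin in an affine neighborhood of the origin in $Z$. Every section of $N$ or of $N^*$ over $U$ has a zero. Every section of $\Sym^2N^*$ over $U$ is, at some point $z\in U$, the square of an element of the fiber $N_z^*$.
\end{lemma}

\begin{proof}
Let $(\cE,W)$ be one of $(\cQ,V)$, $(\wedge^2\cQ,\wedge^2V)$ and $(\Sym^2\cQ,\Sym^2V)$. Call a vector in a fiber of $\cE$ \emph{degenerate} if it is zero, in the first two cases, or a square, in the third. In each case the degenerate vectors form an irreducible closed subset of codimension $3$ in the fiber. Hence
$$T=\{(M,b)\in(C\setminus\{0\})\times W:\ b\text{ is degenerate modulo }\Pi_M\}$$
is closed in $(\wedge^2V\setminus\{0\})\times W$, and is irreducible of codimension $6$.

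Every $b\in W$ is degenerate modulo some plane. Indeed, in the three cases we can write
$$b=e_1,\qquad b=e_1\wedge e_2+e_3\wedge e_4,\qquad b=e_1e_2+e_3e_4+e_5^2,$$
for suitable vectors $e_i\in V$, possibly dependent, and any plane containing $e_1$ and $e_3$ will do. Scaling $M$ to zero, we see that the closure $\overline T$ in $\wedge^2V\times W$ contains $\{0\}\times W$.

By Lemma \ref{sections}, a section of $\cE$ over $U$ is induced by a $W$-valued function $b(x)$, regular near the origin of $\Aff^7$. The map $x\mapsto(M(x),b(x))$ sends the origin into $\overline T$. Its target is smooth, so the preimage of $\overline T$ has dimension at least $7-6=1$ at the origin. Since $M(x)\neq0$ for $x\neq0$, this preimage contains a point of $U$, and the section is degenerate there.
\end{proof}

\section{Equicharacteristic 0}

We begin by transferring Theorem \ref{charp} to characteristic zero.

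\begin{theorem}\label{flat}
Let $X$ be a smooth complex variety, and let $v$ be a log canonical place of $(X,\Delta)$ with center $Z$. Let $z$ be a smooth closed point of $Z$, and let $t_1,\ldots,t_d\in\OO_{X,z}$ restrict to local coordinates on $Z$. Suppose that $(X,\Delta+\sum\beta_i\dv(t_i))$ is log canonical at $z$, where $0\leqslant\beta_i\leqslant1$ are rational and
$$\delta:=\sum_{i=1}^d(1-\beta_i)<\frac12.$$
Then each $\fa_k/\fa_{k+1}$ is a free $\OO_{Z,z}$-module, and $\gr_v\OO_{X,z}/(t_1,\ldots,t_d)$ is reduced.
\end{theorem}

\begin{proof}
Define $J_{k,j}\subseteq\OO_{X,z}$ as in Section 3. It suffices to show that every $f\in\fa_k$ satisfying (i) or (ii) of Lemma \ref{colon} lies in $J_{k,j}$. Indeed, case (ii) gives reducedness. Case (i) shows that $\fa_k/\fa_{k+1}$ is zero or has depth $d$ over the regular local ring $\OO_{Z,z}$, so it is free.

Suppose that some such $f$ is not in $J_{k,j}$. Near $z$, write $\Delta=\frac1m\dv(g)$. Then $v(g)=ma$, where $a=A_X(v)$. Choose a rational $\eta>0$ with $\eta(a+d)+\delta<\frac12$. The pair $(X,(1-\eta)(\Delta+\sum\beta_i\dv(t_i)))$ is klt at $z$.

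Shrink $X$ around $z$. Over a finitely generated $\mathbb Z$-subalgebra of $\CC$, spread out $X$, $z$, a resolution containing the divisor of $v$, the functions $f,g,t_i$, the ideals $\fa_k,\fa_{k+1},\fa_{2k},\fa_{2k+1}$, and the relation (i) or (ii). By generic freeness and generic base change, the following hold on a general closed fiber:
\begin{itemize}
\item the divisor of $v$ remains prime, and $a$ and $v(g)$ are unchanged;
\item the four ideals reduce to the corresponding valuation ideals;
\item $(J_{k,j}:f)$ is still contained in the maximal ideal $\mm$ of $z$.
\end{itemize}
On such a fiber, put
$$s=g^{\lceil(1-\eta)q/m\rceil},\qquad b_i=\lceil(1-\eta)\beta_iq\rceil,\qquad\sigma=\lceil\eta aq\rceil.$$
Then $v(s)\geqslant aq-\sigma$, and for $q\gg0$,
$$\sigma+\sum_i(q-b_i)\leqslant1+\big(\eta(a+d)+\delta\big)q<\left\lfloor\frac q2\right\rfloor.$$
By Theorem \ref{reduction}, $s\,t_1^{b_1}\cdots t_d^{b_d}\notin\mm^{[q]}$ for $q\gg0$. Theorem \ref{charp} gives $f\in J_{k,j}$ on this fiber, a contradiction.
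\end{proof}

\begin{example}
The constant $\frac12$ cannot be increased. In $\Aff^3$, let $\Delta=\dv(x^2-ty^2)$, and let $Z$ be the $t$-axis. The pair $(\Aff^3,\Delta+\frac12\dv(t))$ is log canonical, since its crepant pullback under $t=\tau^2$ has the log canonical boundary $\dv((x-\tau y)(x+\tau y))$. Let $v$ be the restriction of the valuation with weights $2$ and $1$ on $x-\tau y$ and $x+\tau y$. It is a log canonical place with center $Z$, and $\fa_1=(x,y)$, $\fa_2=(x,y)^2$. Since $x^2\in\fa_3+t\fa_2$, the class of $x$ is a nonzero nilpotent in the fiber at $t=0$.
\end{example}

For the rest of this section, $Z$ is the fourfold of Section \ref{example}.

\begin{theorem}\label{main}
There is no effective $\QQ$-divisor $\Delta$ such that $(\Aff^7,\Delta)$ is log canonical near the origin and has $Z$ as a log canonical center. In particular, both parts of Question \ref{question} have a negative answer.
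\end{theorem}

Suppose that $\Delta$ exists. Let $X$ be an affine neighborhood of the origin on which $(X,\Delta)$ is log canonical, and replace $Z$ by $Z\cap X$. Write $\Delta=\frac1m\dv(g)$ with $g\in S$, and put $U=Z\setminus\{0\}$. We first prove two lemmas under this assumption.

\begin{lemma}\label{everywhere}
After shrinking $X$, the following holds for every log canonical place $v$ with center $Z$. Each $G_k=\fa_k/\fa_{k+1}$ is a vector bundle on $U$, and the fiber of $\bigoplus_kG_k$ at each closed point of $U$ is reduced.
\end{lemma}

\begin{proof}
Let $\bB$ and $\bM$ be as in Theorem \ref{adjunction}. We turn them into a divisor by the perturbation used in \cite{Kawamata}. Let $\pi:Z'\to Z$ be a projective resolution to which $\bM$ descends, and which contains the prime divisor $P$ with $w=\ord_P$. As $Z$ is factorial, there is an effective exceptional divisor $F$ such that $-F$ is $\pi$-ample. As $Z$ is affine, $\bM_{Z'}-\rho F$ is ample for each rational $\rho>0$. So it is $\QQ$-linearly equivalent to an effective $\QQ$-divisor $H$ not containing $P$. Put $D=\bB_Z+\pi_*H\geqslant0$. Then
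\begin{equation}\label{crepant}
K_{Z'}+\bB_{Z'}+H+\rho F=\pi^*(K_Z+D),
\end{equation}
because both sides are $\QQ$-linearly trivial over $Z$ and have the same pushforward.

Compare the coefficients of $P$ in the two boundaries. On the right we get $1-A_Z(w)+w(D)=w(D)$. On the left we get at most $1+\rho\ord_PF$, since $(X,\Delta)$ is log canonical. We may therefore fix $\rho$ so that $w(D)<\frac65$. A multiple of $D$ is the divisor of an element of $R$. By Lemma \ref{multiplicity}, after shrinking $X$ we have
$$\mult_zD\leqslant\frac5{12}w(D)<\frac12\quad\text{for all } z\in U.$$

Fix a closed point $z\in U$, and put $\delta=\mult_zD$. Let $t_1,\ldots,t_4$ be general affine linear functions vanishing at $z$, and let
$$T=\dv(t_1)+\dv(t_2)+\dv(t_3)+(1-\delta)\dv(t_4).$$
On the curve $t_1=t_2=t_3=0$ in $Z$, the divisor $D+(1-\delta)\dv(t_4)$ has coefficient $1$ at $z$. Three applications of Theorem \ref{inversion} show that $(Z,D+T|_Z)$ is log canonical at $z$.

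By \eqref{crepant}, on every model above $Z'$ the crepant pullback of this pair has boundary at least $\bB$ plus the pullback of $T|_Z$. By Theorem \ref{adjunction} and Remark \ref{adding}, $(X,\Delta+T)$ is log canonical at $z$. Now Theorem \ref{flat} applies.
\end{proof}

Let $X'$ be the blowup of $X\setminus\{0\}$ along $U$, with exceptional divisor $E$. The generic fiber of $E\to U$ is $\PP^2_K$, where $K=\CC(Z)$. A divisorial valuation with center $Z$ has a center on $X'$, whose generic fiber is an irreducible closed subset $\Gamma\subseteq\PP^2_K$.

\begin{lemma}\label{center}
There is a log canonical place with center $Z$ for which $\Gamma$ is a $K$-rational point, a line, or a conic.
\end{lemma}

\begin{proof}
Let $\mu=\mult_Z\Delta$. Since $g\in I^{(m\mu)}$ and this ideal is homogeneous, the lowest degree component of $g$ also lies in $I^{(m\mu)}$. By Lemma \ref{sections}, its degree is at least $60m\mu$. The monomial valuation given by the grading of $S$ has log discrepancy $151$ on $X$, so log canonicity at the origin gives $60\mu\leqslant151$. In particular $\mu<3$.

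The log discrepancy of $E$ for $(X,\Delta)$ is $3-\mu>0$. Hence $\Gamma\neq\PP^2_K$ for every log canonical place $v$ with center $Z$. Suppose that $\Gamma$ is a curve for some such $v$, and let $\Delta'$ be the strict transform of $\Delta$. The crepant boundary on $X'$ is $\Delta'+(\mu-2)E$, so
$$A_{X',\Delta'+E}(v)=-(3-\mu)\,v(E)<0.$$
By Theorem \ref{inversion}, $\Gamma$ has coefficient greater than $1$ in $\Delta'|_E$. This divisor has degree $\mu<3$ on $\PP^2_K$. So $\deg\Gamma\leqslant2$, and we are done.

It remains to treat the case where $\Gamma$ is a closed point for every such $v$. Work over a small neighborhood of the generic point of $Z$. Take a log resolution $\widetilde X$ of $\Delta$ and $I$ that contains a log canonical place with center $Z$. It factors through $X'$, and we may assume that every prime divisor $F$ on it with $\ord_F(I)>0$ dominates $Z$. For a small rational $\eta>0$, put
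$$\kappa=\min_{\ord_F(I)>0}\frac{A_{X,\Delta}(\ord_F)+\eta\ord_F(\Delta)}{\ord_F(I)}.$$
Since there are finitely many $F$ and $\eta$ is small, the minimum is attained only at log canonical places of $(X,\Delta)$.

Let $\Theta$ be the average of the divisors of more than $\kappa$ general elements of $I$. The divisors on $\widetilde X$ with log discrepancy at most $0$ for $(X,(1-\eta)\Delta+\kappa\Theta)$ are exactly those attaining the minimum. By Theorem \ref{connected}, their union has connected fibers over $Z$, and so does its image in $E$. That image is generically finite over $Z$, so it is birational to $Z$. For any of these divisors, $\Gamma$ is therefore a $K$-rational point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Shrink $X$ as in Lemma \ref{everywhere}, choose $v$ as in Lemma \ref{center}, and put $\lambda=v(I)$. Then $\fa_\lambda=I$ and $I^2\subseteq\fa_{\lambda+1}$, so we have a surjection of vector bundles on $U$,
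$$\psi:N^*=I/I^2\longrightarrow I/\fa_{\lambda+1}=G_\lambda.$$
At the generic point of $Z$, an element $f\in I^j$ has $v(f)>j\lambda$ if and only if the form of degree $j$ that it defines on $\PP^2_K$ vanishes on $\Gamma$. Note also that every line bundle on $U$ is trivial, because $R$ is factorial.

If $\Gamma$ is a rational point, then $G_\lambda$ has rank $1$. The dual of $\psi$ gives a nowhere vanishing section of $N$, contrary to Lemma \ref{degeneracy}.

If $\Gamma$ is a line, then $\ker\psi$ is a line subbundle of $N^*$. It gives a nowhere vanishing section of $N^*$, again contrary to Lemma \ref{degeneracy}.

If $\Gamma$ is a conic, then $\psi$ is an isomorphism, so $\fa_{\lambda+1}=I^2$ away from the origin. As $I^2\subseteq\fa_{2\lambda}\subseteq\fa_{\lambda+1}$, also $\fa_{2\lambda}=I^2$ there. Therefore the multiplication map
$$\Sym^2N^*=I^2/I^3\longrightarrow G_{2\lambda}$$
is a surjection of vector bundles on $U$. Its kernel is generically spanned by the equation of $\Gamma$. So the kernel is a line subbundle, generated by a nowhere vanishing section $\theta$. By Lemma \ref{degeneracy}, there are $z\in U$ and $y\in N_z^*$ with $\theta(z)=y^2$. Here $y\neq0$, since $\theta(z)\neq0$. Then $\psi(y)$ is a nonzero element of square zero in the fiber of $\bigoplus_kG_k$ at $z$. This contradicts Lemma \ref{everywhere}.

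Thus $\Delta$ does not exist. Finally, $I$ has finite projective dimension over the polynomial ring $S$. By Lemma \ref{singularity}, $S/I$ is Gorenstein and canonical, hence both log terminal and semi-log canonical. So the pair $S$, $I$ satisfies the hypotheses of both parts of Question \ref{question}.
\end{proof}

\begin{remark}
There are counterexamples in every dimension at least $4$. If $Z\times\Aff^k\subseteq\Aff^{7+k}$ were a log canonical center of a pair that is log canonical near a point of $\{0\}\times\Aff^k$, then restricting to a general slice $\Aff^7\times\{y\}$ would contradict Theorem \ref{main}.
\end{remark}

\begin{remark}
The general reduction of $R$ to characteristic $p$ is strongly F-regular \cite{Hara}. By \cite{Glassbrenner,Schwede}, the reduction of $Z$ is then, near the origin, the minimal center of F-purity of an F-pure pair on $\Aff^7$. Theorem \ref{main} shows that these pairs have no counterpart in characteristic zero.
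\end{remark}

\begin{remark}
Theorem \ref{main} concerns the given embedding of $Z$, which is what Question \ref{question} asks about. Lemma \ref{center} uses that the codimension is $3$. We do not know whether $Z$ can become a log canonical center after being embedded in a smooth variety of larger dimension.
\end{remark}

\end{document}
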